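# Sharp Scaling Law for Balanced Cyclical Surface Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness produced by $n$ cycles of deposition and evaporation, whose nonlinearities cancel on average, is determined rigorously for the single-step model on a stationary substrate. For arbitrary durations $T_1,\dots,T_n$, the width of the net layer over $L$ sites equals $\min\{L^{1/2},[\sum_i(T_i+T_i^{4/3})]^{1/4}\}$ up to absolute constants. Periodic cycling therefore has Edwards-Wilkinson exponents, with a diffusivity that grows as the cube root of the period. For random durations, the threshold for this behavior is a finite moment of order $4/3$, rather than a finite mean. The lower bound rests on a multiscale inequality for the noise injected into monotone observables.

Many surfaces are shaped by growth and recession acting in turn. Shapir, Raychaudhuri, Foster and Jorne [1] proposed that such surfaces obey dynamic scaling in the number of cycles. They solved the case of two linear processes and treated nonlinear ones by an approximate renormalization group. For two Kardar-Parisi-Zhang (KPZ) processes [2] of opposite sign and equal duration, their simulations gave Edwards-Wilkinson (EW) exponents [3], which they attributed to the cancellation of the averaged nonlinearity. Irregular durations were left open. Raychaudhuri and Shapir [4] later argued that random durations of finite mean leave the exponents unchanged, whereas a tail index $\mu<1$ multiplies the dynamic exponent by $\mu$. For nonlinear processes these claims rest on heuristics and numerics. The KPZ equation with time-dependent coefficients has also been studied [5], and sharp fluctuation bounds are known for a single uninterrupted process [6]. We know of no such bounds for alternating processes.

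Our aim is to treat the balanced nonlinear case with no approximation. We find that *the variable which replaces time is the sum of the $4/3$ powers of the durations.* Each long phase displaces a slope perturbation by about $T^{2/3}$, and these displacements add in quadrature. The main difficulty is to prove that evaporation does not undo what deposition has done.

We recall the Family-Vicsek form $W\sim L^\alpha g(L/\xi)$, with $\xi\sim n^{1/z}$ and $\beta=\alpha/z$ [1,7]. On a line, both classes have $\alpha=1/2$, while $z=2$ for EW and $z=3/2$ for KPZ.

We use the single-step model [8]. A profile is a function $h$ on $\mathbb Z$ with $h(y)\equiv y \pmod 2$ and slopes $\eta_y=h(y)-h(y-1)=\pm1$. Each site has an independent Poisson clock of rate one. When the clock at $y$ rings, deposition applies $U_y$ and evaporation applies $D_y$. These change only the height at $y$:

$$U_yh(y)=\min\{h(y\pm1)\}+1,\qquad D_yh(y)=\max\{h(y\pm1)\}-1. \tag{1}$$

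Both rules preserve order and commute with adding constants, and $U_y$ commutes with pointwise minima. The slopes perform the totally asymmetric exclusion process, in opposite directions for the two rules. Independent slopes of any mean are stationary for both, and the time reverse of stationary deposition is evaporation.

The substrate has independent unbiased slopes, whose law we call $\nu$. Brackets denote averages over the substrate and the clocks. Cycle $i$ consists of deposition for a time $T_i$, followed by evaporation for the same time. The net layer $J(x)=h_{\rm final}(x)-h_{\rm initial}(x)$ starts out flat. Its width after $n$ cycles is defined by

$$W(L,n)^2=\Big\langle \frac1L\sum_{x=1}^L\big(J(x)-\bar J\big)^2\Big\rangle ,$$

where $\bar J$ is the mean over these $L$ sites. The correlation length is defined by $\xi^2=\sum_x x^2S(x)$, where $S(x)=\langle\eta_x^{\rm final}\eta_0^{\rm initial}\rangle$. Below, $c$ and $C$ are positive absolute constants, and $\asymp$ means equality up to such constants. Put

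$$\phi(T)=T+T^{4/3},\qquad \Phi_n=\sum_{i=1}^n\phi(T_i).$$

Our main result is the following. *For every sequence of durations with $\Phi_n\ge1$, and every $L\ge2$,*

$$W(L,n)\asymp\min\{L^{1/2},\Phi_n^{1/4}\},\qquad \xi\asymp{\rm Var}\,J(0)\asymp\Phi_n^{1/2}. \tag{2}$$

The proof uses three published facts about a single process.

(a) Consider stationary deposition with mean slope $|\sigma|\le1/2$, and $t\ge1$. The second-class particle $Q$ satisfies $\langle(Q-\sigma t)^2\rangle\le Ct^{4/3}$, and ${\rm Var}\,J(0)=(1-\sigma^2)\langle|Q|\rangle$. For $\sigma=0$, the law of $Q$ is $S$ [6].

(b) Let $G(i,j)$ be the last-passage time from $(1,1)$ to $(i,j)$ with exponential weights of mean one. It is the time at which cell $(i,j)$ is added in deposition from a wedge. Then $\Pr[G(m,m)\le4m-xm^{1/3}]\le Ce^{-cx^3}$ [9].

(c) As a function of $k/m^{2/3}$, the process $m^{-1/3}[G(m+k,m-k)-4m]$ converges in law, uniformly on compact sets, to a rescaled Airy$_2$ process minus a parabola. The limit is continuous, and its one-point laws have unbounded support. For $k=O(m^{2/3})$, the geodesic leaves the strip $|i-j|\le Rm^{2/3}$ with a probability that tends to zero as $R\to\infty$, uniformly in large $m$ [10].

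We begin with identities that hold for any *schedule*, meaning any finite sequence of phases. For a fixed schedule, correlations decay exponentially in space, so all sums below converge. The relation $J(x)-J(x-1)=\eta_x^{\rm final}-\eta_x^{\rm initial}$ shows that the second difference of ${\rm Cov}(J(0),J(x))$ is $S(x)+S(-x)-2\delta_{x0}$. Hence $\sum_xS(x)=1$, and ${\rm Cov}(J(0),J(x))=\sum_zS(z)(|z|-|x|)_+$. It follows that

$$\begin{gathered}{\rm Var}\,J(0)=\sum_z|z|S(z),\qquad \xi^2=\lim_{L\to\infty}\frac1L{\rm Var}\sum_{x=1}^LJ(x),\\ W^2=\frac1{L^2}\sum_{x,y=1}^L\sum_zS(z)\min\{|z|,|x-y|\}.\end{gathered} \tag{3}$$

In particular, $\xi$ is subadditive when schedules are concatenated. A single phase has $\xi^2\le C\phi(T)$. This follows from (a) for $T\ge1$, and from the bounded jump rate of $Q$ for $T<1$.

The *response function* $F(h)$ of a schedule is the expected final height at the origin when the initial profile is $h$. It is nondecreasing, and $F(h+2)=F(h)+2$. Its weights $w_y(h)=F(U_yh)-F(h)\ge0$ depend only on the slopes. The map $U_y$ takes local minima at $y$ to local maxima and preserves their $\nu$-weight. Moreover, ${\bf 1}_{\max}-{\bf 1}_{\min}=(\eta_y-\eta_{y+1})/2$. Using translation invariance, with $\eta$ the initial slopes, we get

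$$\langle w_y\rangle=\tfrac12\delta_{y0}+\tfrac12\big\langle[J(-y)-J(-y-1)]\eta_0\big\rangle=\tfrac12S(-y). \tag{4}$$

Thus $S$ is a probability distribution, and ${\rm Var}\,J(0)\le\xi$.

It now suffices to prove

$$\xi^2\le C\Phi_n,\qquad {\rm Var}\,J(0)\ge c\,\Phi_n^{1/2}. \tag{5}$$

Indeed, the Paley-Zygmund inequality then shows that $S$ gives mass at least $c$ to $|z|\ge c\Phi_n^{1/2}$. The last formula in Eq. (3) then gives both bounds on $W$ in Eq. (2).

We first derive the upper bound, by a time-reversal argument in the spirit of Ref. [11]. For later use we allow the two durations of cycle $i$ to be independent samples from a common bounded law, independently across cycles. A point mass gives the deterministic case. The symbol $\mathbb E$ includes the average over durations.

Let $\eta^i$ be the slopes after cycle $i$. Let $X_i$ be the height change during that cycle, summed over $1\le x\le L$ and centered given the durations. Seen from the moment when deposition switches to evaporation, the past and future halves of the cycle are conditionally independent, identically distributed evaporation runs. Therefore $(\eta^{i-1},\eta^i,X_i)$ has the same law as $(\eta^i,\eta^{i-1},-X_i)$. Also, the transition operator $P_i$ of the cycle is self-adjoint on $L^2(\nu)$, with $0\le P_i\le1$.

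Put $Y=\sum_iX_i$ and $u_i(\eta^i)=\mathbb E[\sum_{j>i}X_j|\eta^i]$. The variables $M_i=X_i+u_i(\eta^i)-u_{i-1}(\eta^{i-1})$ are martingale differences of $Y$, so $\sum_i\|M_i\|^2\le\mathbb EY^2$. Antisymmetry of $X_i$ gives

$$\mathbb EY^2=\sum_i\|X_i\|^2+\sum_i\mathbb E\big[X_i\,\big(u_i(\eta^i)-u_i(\eta^{i-1})\big)\big].$$

Since $1-P_i\le1-P_i^2$,

$$\|u_i(\eta^i)-u_i(\eta^{i-1})\|^2\le2\,\mathbb E\,{\rm Var}[u_i(\eta^i)|\eta^{i-1}]\le2\|M_i-X_i\|^2 .$$

With $\Sigma=\sum_i\|X_i\|^2$, the Cauchy-Schwarz inequality yields $\mathbb EY^2\le(1+\sqrt2)\Sigma+(2\Sigma\,\mathbb EY^2)^{1/2}$. Hence $\mathbb EY^2\le6\Sigma$. Dividing by $L$ and using Eq. (3), we obtain

$$\mathbb E\,\xi^2\le C\sum_i\mathbb E\,\phi(T_i). \tag{6}$$

We turn to the lower bound. Let $F$ be a response function, and precede its schedule by a phase of duration $t$. The noise which this phase injects into $F$ is

$$V_t(F)=\big\langle{\rm Var}[F(h_t)|h_0]\big\rangle=\int_0^t\mathcal E(F_s)\,ds,\qquad \mathcal E(F)=\sum_y\langle w_y^2\rangle. \tag{7}$$

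Here $F_s(h)=\langle F(h_s)|h_0=h\rangle$, and the integral is the expected quadratic variation of the associated martingale. Write $\bar w(I)=\sum_{y\in I}\langle w_y\rangle$.

The key estimate is the following. *For $\ell=4^p$, every interval $I$ with $|I|\ge\ell$, and either kind of phase,*

$$\bar w(I)^2\le C\,\frac{|I|}{\ell^2}\Big[V_{\ell^{3/2}}(F)+\ell^{3/2}\mathcal E(F)\Big]. \tag{8}$$

Let us first see how it completes the proof. Consider a phase of duration $T$. Suppose that at every instant of this phase the remaining schedule has $\xi\le\lambda$, where $\lambda\ge\max\{1,T^{2/3}\}$. By Eq. (4) and Chebyshev's inequality, each $F_s$ has $\bar w(I)\ge3/8$ on $I=[-2\lambda,2\lambda]$.

If $T\ge2$, choose the largest $\ell=4^p$ with $\ell^{3/2}\le T/2$. Apply Eq. (8) to $F_s$ and integrate over $0\le s\le T/2$. By Eq. (7), each term in square brackets integrates to at most $\ell^{3/2}V_T(F)$. If $T<2$, use instead $\bar w(I)^2\le|I|\mathcal E(F_s)$. In both cases,

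$$V_T(F)\ge c\,\phi(T)/\lambda. \tag{9}$$

By orthogonality of martingale increments, ${\rm Var}\,J(0)$ is at least the sum of these contributions over all phases. Equation (6) and subadditivity allow us to take $\lambda=C\Phi_n^{1/2}$ throughout. This proves Eq. (5).

Two consequences of (a)-(c) are needed for Eq. (8). In both, $r$ is large and $\tau=r^{3/2}$.

The first concerns the profile $g$ obtained by deposition for time $\tau$ from a fixed profile $h$. For any $h$ and $z$,

$$\langle(g(z)-h(z)-\tau/2)_+\rangle\le C\sqrt r. \tag{10}$$

This holds because $h$ lies below the wedge $h(z)+|\cdot-z|$. The wedge rises at $z$ by at least $2m$ with probability $\Pr[G(m,m)\le\tau]$, and we sum (b) over $m>\tau/4$.

In the other direction, suppose that $1\le\kappa\le\sqrt r/4$ and that $h(z)\ge h(x)-\kappa(r+|z-x|)/\sqrt r$ for all $z$. Then

$$\langle(h(x)+\tau/2-g(x))_+\rangle\le C\kappa^2\sqrt r. \tag{11}$$

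To see this, we compare with tilted stationary profiles, as in Ref. [12]. Take $x=0$, $h(0)=0$ and $\sigma=2\kappa/\sqrt r$. Let $h^\pm$ be stationary profiles of mean slope $\pm\sigma$ that vanish at the origin. Put $Z=\sup_z[\min\{h^+(z),h^-(z)\}+\sigma|z|/2]$. The exponential martingale bound on each half-line gives $\Pr[Z>t]\le2e^{-\sigma t}$, so $\langle Z\rangle\le\sqrt r$.

We have $h\ge\min\{h^+,h^-\}-Z-\kappa\sqrt r$, and deposition with common clocks preserves this inequality. At time $\tau$, each $h^\pm(0)$ has mean $\tau(1-\sigma^2)/2=\tau/2-2\kappa^2\sqrt r$. By (a), its variance is at most $\sigma\tau+Cr\le C\kappa r$. Equation (11) follows.

The second consequence is a local event that holds the surface up during evaporation. *For each fixed $H$ there are an integer $R$ and $c_H>0$ with the following property. For every site $b$ there is an event $A$ of probability at least $c_H$, decreasing in the set of rings and depending only on the clocks within distance $Rr$ of $b$. On $A$, evaporation for time $\tau$ takes every initial profile $g$ to a profile $h$ satisfying*

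$$h(x)\ge g(b)-\tau/2+H\sqrt r\qquad\text{for }|x-b|\le2r. \tag{12}$$

To construct $A$, run evaporation on $|x-b|\le Rr$ from $-|x-b|$, omitting missing neighbors from the maximum in Eq. (1). Call the result $\hat h$. Induction over the rings gives $h\ge g(b)+\hat h$. Let $A$ be the event that $\hat h\ge-\tau/2+H\sqrt r$ on $|x-b|\le2r$.

The removal times of cells in $\hat h$ are last-passage times restricted to $|i-j|\le Rr$. With $m=\lfloor\tau/4-H\sqrt r/2\rfloor$, the event $A$ occurs if these times exceed $\tau$ at all cells $(m+k,m-k)$ with $|k|\le r$. Note that $\tau-4m=O(m^{1/3})$.

By (c), the rescaled range of $k$ can be covered by finitely many short intervals, on each of which the unrestricted times exceed $\tau$ with probability bounded below. By the Harris inequality, they do so on all these intervals simultaneously with probability at least some $2c_H$. For large $R$, the two outermost geodesics stay in the strip except with probability $c_H$. By planarity, so do all geodesics between them. This proves the claim.

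We now prove Eq. (8). The symmetry $F(h)\to-F(-h)$ lets us assume that the phase is evaporation. We may also assume that $p$ is large, since $\bar w(I)^2\le|I|\mathcal E(F)$ covers bounded $p$. The obstacle is that the weights may concentrate where the profile is atypical. We therefore treat each site at the largest scale at which its surroundings are regular.

For $0\le k\le p/2$, a block of level $k$ is an interval $B=[b,b+r)$ with $r=\ell4^{-k}$ and $b\in r\mathbb Z$. Its window is $\hat B=[b-r,b+2r]$. Its ancestors are the blocks of lower level that contain it. Let $\Omega_B$ be the window of the level-$0$ block containing $B$. With $a=1/10$, define

$$N_B(h)=\sup_{x\in\Omega_B,\ z\in\mathbb Z}\ \frac{\sqrt r\,[h(x)-h(z)]}{(1+|x-b|/r)^a\,(r+|x-z|)}. \tag{13}$$

For a constant $K\ge32$ to be fixed in step (i), introduce the events

$$\begin{aligned}\mathcal G_B&=\{N_B\le K,\text{ and }N_{B'}>K\text{ for all ancestors }B'\},\\ \mathcal G'_B&=\{N_B\le2K,\text{ and }N_{B'}>3K/4\text{ for all ancestors }B'\}.\end{aligned}$$

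On $\mathcal G'_B$ we have

$$|h(x)-h(z)|\le7K\sqrt r\qquad\text{for }x,z\in\hat B,\ |x-z|\le2r. \tag{14}$$

The argument has five steps.

(i) *Irregularity at many scales is rare.* We claim that $K$ can be chosen so that any $m$ blocks of distinct levels containing a common site $y$ satisfy

$$\nu(N_B>K/2\text{ for all of them})\le2^{-12m}. \tag{15}$$

On each side of $y$, cut the line into consecutive intervals $E$ of lengths $|E|=1,2,4,\dots$. With $\gamma=(1-a)/2$, put

$$Y_E=\max_{x\ne z\in E}\frac{|h(x)-h(z)|}{|x-z|^\gamma|E|^{a/2}}.$$

These variables are independent. Splitting an increment into dyadic pieces gives $Y_E\le2\sum_q2^{-aq/2}Z_q$. Here $Z_q$ is the largest absolute increment over the $2^q$ dyadic subintervals of generation $q$, divided by the square root of their length. By Hoeffding's inequality, $Z_q$ is sub-Gaussian with scale $C\sqrt{q+1}$. Hence $\langle e^{Y_E}\rangle\le C$.

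Now take a block of size $r$ containing $y$, and write $d=|x-b|/r$, $e=|x-z|/r$ and $\rho=|E|/r$. If $E$ shares a bond with the segment from $x$ to $z$, then $\rho\le1+d+e\le(1+d)(1+e)$. Its contribution to $h(x)-h(z)$ is at most

$$Y_E\sqrt r\,\min\{e,\rho\}^\gamma\rho^{a/2}\le Y_E\sqrt r\,(1+d)^a(1+e)\min\{\rho,1/\rho\}^{a/2},$$

where we used $\gamma+a\le1$. Thus $N_B\le\sum_EY_E\min\{\rho,1/\rho\}^{a/2}$.

Summing over the $m$ blocks gives $\sum_BN_B\le\sum_Ec_EY_E$, with $c_E\le C_0$ and $\sum_Ec_E\le Cm$. Independence and Jensen's inequality give $\langle\exp(\sum_BN_B/C_0)\rangle\le e^{Cm}$. Markov's inequality then yields Eq. (15) for a large absolute $K$, which we now fix.

(ii) *The weights control a finite lift of the profile.* Let $\Delta_B(h)$ be the maximum of $F(h')-F(h)$ over profiles that equal $h$ outside $\hat B$ and satisfy $h\le h'\le h+8\sqrt r$. We claim that

$$\sqrt r\sum_{y\in B}\langle w_y{\bf 1}_{\mathcal G_B}\rangle\le C\langle\Delta_B{\bf 1}_{\mathcal G'_B}\rangle. \tag{16}$$

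Let $f$ equal $1$ on $[b,b+r]$, fall linearly to $0$ at the ends of $\hat B$, and vanish outside. Starting from $\nu$, run an auxiliary process $h_\theta$ that applies $U_y$ at rate $f(y)$. Stop it at time $\sqrt r$, or earlier if some height has risen by $8\sqrt r$. Dynkin's formula gives

$$\langle\Delta_B{\bf 1}_{\mathcal G'_B}\rangle\ge\int_0^{\sqrt r}\sum_{y\in B}\big\langle w_y(h_\theta)\,{\bf 1}\{h_0\in\mathcal G'_B,\text{ not stopped by }\theta\}\big\rangle\,d\theta. \tag{17}$$

Compare this process, read backward from time $\theta$, with the process that starts from $\nu$ and applies $D_y$ at rate $f(y)$. The two path densities have the same jump factors and differ only in their holding rates. Their ratio is therefore $\exp\int_0^\theta v(h_s)\,ds$, where

$$v(h)=\sum_yf(y)\frac{\eta_y-\eta_{y+1}}2=\frac{h(b)-h(b-r)-h(b+2r)+h(b+r)}{2r}.$$

Start the lowering process in $\mathcal G_B$. With probability at least $1-3re^{-\sqrt r}\ge1/2$, every site rings fewer than $4\sqrt r$ times, so every height falls by less than $8\sqrt r$. Then $N_B$ and each $N_{B'}$ change by at most $8$, and the whole path stays in $\mathcal G'_B$. By Eq. (14), $|v|\le7K/\sqrt r$ along this path. Each average on the right of Eq. (17) is thus at least $\frac12e^{-7K}\langle w_y{\bf 1}_{\mathcal G_B}\rangle$, which proves Eq. (16).

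(iii) *Irregularity was already visible before the evaporation.* Let $g\sim\nu$ evolve into $h$ by evaporation for time $\tau=r^{3/2}$. By time reversal, given $h$, the profile $g$ results from deposition for time $\tau$.

For a constant $k_0$ and $k\ge k_0$, let $\mathcal R_B$ be the event that $N_{B'}(g)>K/2$ for all ancestors of level $j\le k/2$. For $k<k_0$, let it be the sure event. Equation (15) gives $\nu(\mathcal R_B)\le C2^{-6k}$. We claim that, for suitable $k_0$ and $C_1$ and every $h\in\mathcal G'_B$,

$$\Pr\big[\mathcal R_B\text{ and }g(b)\ge h(b)+\tau/2-C_1\sqrt r\ \big|\ h\big]\ge1/2. \tag{18}$$

By Eq. (11) with $\kappa=2K$, the condition on $g(b)$ fails with probability at most $1/4$ if $C_1$ is large.

For each ancestor of level $j\le k/2$, choose a pair $(x,z)$ whose ratio in Eq. (13) exceeds $3K/4$ for $h$. Since $x\in\Omega_B$, we have $|x-b|\le2\ell$. The bound $N_B(h)\le2K$ then allows us to apply Eq. (11) at $x$ with $\kappa=3K4^{ak}$. This $\kappa$ is below $\sqrt r/4$, because $k\le p/2$ and $p$ is large.

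Together with Eq. (10) at $z$, this shows that $g(x)-g(z)$ falls short of $h(x)-h(z)$ by an amount whose positive part has mean at most $CK^22^{2k/5}\sqrt r$. To bring the ratio down to $K/2$, the shortfall must be at least $K2^{k-j}\sqrt r/4$. By Markov's inequality, summed over $j\le k/2$, the event $\mathcal R_B$ fails with probability at most $CK2^{-k/10}$. This is below $1/4$ once $k\ge k_0$, which proves Eq. (18).

(iv) *The clocks can produce the lift.* This step combines local events with the Harris inequality, a device used for variance and covariance lower bounds in Refs. [10,13]. Take $H=C_1+7K+8$, and let $A_B$ be the event of Eq. (12). Let $\psi$ be the lowest profile that is at least $g(b)-\tau/2+H\sqrt r$ on $\hat B$. Define

$$\Gamma_B(g)=\big\langle F(\max\{h,\psi\})-F(h)\,\big|\,g\big\rangle\ge0 .$$

On $A_B$ we have $h\ge\psi$. Given $g$, both ${\bf 1}_{A_B}$ and $F(\max\{h,\psi\})$ are decreasing in the set of rings. The Harris inequality for Poisson processes [14] therefore gives

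$${\rm Cov}[F(h),{\bf 1}_{A_B}|g]\ge\Pr[A_B]\,\Gamma_B(g).$$

The blocks of one level split into $2R+1$ families, within each of which the events $A_B$ are independent. Bessel's inequality, applied to each family, gives

$$\sum_{B\text{ of level }k}\langle\Gamma_B^2\rangle\le CV_\tau(F)\le CV_{\ell^{3/2}}(F). \tag{19}$$

Now suppose that $h\in\mathcal G'_B$ and that the event in Eq. (18) occurs. By Eq. (14) and the choice of $H$, every profile $h'$ in the definition of $\Delta_B(h)$ lies below $\max\{h,\psi\}$. Since $F$ is monotone and $\mathcal R_B$ depends only on $g$,

$$\langle\Gamma_B{\bf 1}_{\mathcal R_B}\rangle\ge\tfrac12\langle\Delta_B{\bf 1}_{\mathcal G'_B}\rangle. \tag{20}$$

(v) *The scales can be summed.* At most $3|I|/r$ blocks of level $k$ meet $I$. Equations (16), (20) and (19), with the Cauchy-Schwarz inequality, give

$$\sum_{B\cap I\ne\emptyset}\ \sum_{y\in B}\langle w_y{\bf 1}_{\mathcal G_B}\rangle\le\frac C{\sqrt r}\Big(\frac{|I|}r\,2^{-6k}\,V_{\ell^{3/2}}(F)\Big)^{1/2}=\frac{C\,2^{-k}}{\ell}\big(|I|V_{\ell^{3/2}}(F)\big)^{1/2}.$$

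This is summable in $k$. For each site $y$, either $\mathcal G_B$ holds for some block $B$ containing $y$, or all such blocks have $N_B>K$. By Eq. (15), the second alternative has probability at most $2^{-6p}=\ell^{-3}$. It contributes at most $(|I|\ell^{-3}\mathcal E(F))^{1/2}$ to $\bar w(I)$. Adding the two parts proves Eq. (8), and with it Eq. (2).

For periodic cycling with $T_i=T\ge1$, the law reads

$$W(L,n)\asymp\min\{L^{1/2},\,T^{1/3}n^{1/4}\},\qquad \xi\asymp T^{2/3}n^{1/2}. \tag{21}$$

This establishes, for the present model and every period, the EW exponents observed in Ref. [1]. It also shows what averaging the growth equation misses. The averaged equation has coefficients independent of $T$ and would give $\xi\sim(nT)^{1/2}$. In fact, the cancelled nonlinearity survives as a diffusivity $\xi^2/(nT)\asymp T^{1/3}$, and the width saturates after $n\asymp1+L^2/T^{4/3}$ cycles.

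Finally, we consider random durations. If the $T_i$ are independent and identically distributed, Eq. (2) applies to each realization. By the strong law of large numbers, $W(\infty,n)/n^{1/4}$ stays bounded almost surely if $\mathbb E\,T^{4/3}<\infty$, and it diverges almost surely otherwise.

The two halves of a cycle need not be matched. Let all $2n$ durations be independent with a common law, and let $\Phi$ be the sum of $\phi$ over them. *If $b_n\to\infty$ and both $\Phi/b_n$ and $b_n/\Phi$ are tight, then for each $\varepsilon>0$ and large $n$, Eq. (2) holds with $b_n$ in place of $\Phi_n$ with probability at least $1-\varepsilon$.* The constants now depend on $\varepsilon$ and on the law.

To prove this, take $\varepsilon\le1/4$, and choose $\delta$ and $\Lambda$ so that $\delta b_n\le\Phi\le\Lambda b_n$ with probability at least $1-\varepsilon$. Condition on every phase having $\phi(T)\le\Lambda b_n$. This event has probability at least $1-\varepsilon$, and under it the durations remain independent with a common bounded law.

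Now ${\rm Var}\,\Phi\le\Lambda b_n\mathbb E\Phi$. If $\mathbb E\Phi\ge8\Lambda b_n$, Chebyshev's inequality would give $\Phi\ge4\Lambda b_n$ with conditional probability at least $1/2$, whereas this probability is at most $1/3$. Hence $\mathbb E\Phi<8\Lambda b_n$. By Eq. (6), the correlation length $\xi_i$ of cycles $i+1,\dots,n$ satisfies $\mathbb E\xi_i^2\le C\Lambda b_n$. For $i=0$, Markov's inequality gives the upper bound in Eq. (5).

Since $\xi_i$ is independent of cycle $i$, the cycles with $\xi_i^2>\Lambda'b_n$ contribute at most $C\Lambda^2b_n/\Lambda'$ to $\mathbb E\Phi$. For large $\Lambda'$, their contribution to $\Phi$ is below $\delta b_n/2$ with probability at least $1-\varepsilon$. Equation (9) applies to all other cycles with $\lambda=C(\Lambda'b_n)^{1/2}$, and gives the lower bound in Eq. (5). The total failure probability is at most $4\varepsilon$, which proves the claim.

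For a tail $\Pr[T>t]\sim{\rm const}\cdot t^{-\mu}$, the classical limit theorems for sums identify $b_n$. In probability,

$$W(\infty,n)\asymp\begin{cases}n^{1/4},&\mu>4/3,\\ (n\ln n)^{1/4},&\mu=4/3,\\ n^{1/(3\mu)},&0<\mu<4/3.\end{cases} \tag{22}$$

Thus $\alpha=1/2$ and $z=\min\{2,3\mu/2\}$. For $\mu<1$ this confirms the prediction of Ref. [4] in the balanced case. For $1<\mu<4/3$ it shows that the finite-mean criterion proposed there fails.

In summary, balanced cycles of deposition and evaporation obey a single scaling law, uniformly in the window size, the number of cycles and all of their durations. The law gives the dependence on the period as well as the exponents, and it locates the threshold at which irregular timing becomes relevant. Our proof concerns the net layer on a stationary substrate in one lateral dimension, and it determines amplitudes only up to constants. It does not cover the flat substrates simulated in Ref. [1]. Whether $\xi^2/(nT^{4/3})$ tends to a universal constant, as first $n$ and then $T$ tend to infinity, remains open.

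[1] Y. Shapir, S. Raychaudhuri, D. G. Foster and J. Jorne, Phys. Rev. Lett. **84**, 3029 (2000); S. Raychaudhuri, Y. Shapir, D. G. Foster and J. Jorne, Phys. Rev. E **64**, 051604 (2001).

[2] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[4] S. Raychaudhuri and Y. Shapir, arXiv:cond-mat/0211422.

[5] E. Hernández-García, T. Ala-Nissila and M. Grant, arXiv:cond-mat/9209003; G. Barraquand, P. Le Doussal and A. Rosso, arXiv:1909.11557; K. Yang, arXiv:2303.01499.

[6] M. Balázs and T. Seppäläinen, Ann. Math. **171**, 1237 (2010); ALEA **6**, 1 (2009), arXiv:0806.0829. The second paper gives the uniformity in the density.

[7] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).

[8] P. Meakin, P. Ramanlal, L. M. Sander and R. C. Ball, Phys. Rev. A **34**, 5091 (1986); M. Plischke, Z. Rácz and D. Liu, Phys. Rev. B **35**, 3485 (1987).

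[9] K. Johansson, Commun. Math. Phys. **209**, 437 (2000); M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010), Theorem 2.

[10] R. Basu, S. Ganguly and L. Zhang, Commun. Math. Phys. **383**, 1805 (2021), arXiv:1912.04891, and references therein. The geodesic bound is Proposition C.9.

[11] T. J. Lyons and W. Zheng, Astérisque **157-158**, 249 (1988); A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[12] E. Cator and P. Groeneboom, Ann. Probab. **34**, 1273 (2006).

[13] C. M. Newman and M. S. T. Piza, Ann. Probab. **23**, 977 (1995).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chapter 20.
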